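\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\pinf}{\partial_{\infty}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title{Short proofs of regularity and strict convexity at infinity of Hadamard manifolds, with applications to asymptotic Dirichlet problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a Hadamard manifold $M$ with $K_M\le-k^2<0$. Ripoll and Telichevesky showed that their strict convexity (SC) condition makes $M$ regular at infinity for a class of quasilinear operators $\mathcal Q$, and deduced the solvability of the asymptotic Dirichlet problem, in particular for minimal graphs and $p$-harmonic functions. They verified the SC condition under rotational symmetry and under an exponential lower curvature bound. We give short proofs of all these results. Barriers of every height come from dilating one profile, which reduces $\mathcal Q$ to the Laplacian. The convex sets come, in both cases, from a superlevel set of one explicit sum. In place of the lower curvature bound, the argument needs only $\log\Vol B_R=O(e^{\mu kR})$ for some $\mu<2$.
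\end{abstract}

\section{Introduction}

\qquad Throughout, $M$ is a Hadamard manifold of dimension $n\ge2$ whose sectional curvature satisfies $K_M\le-k^2$ for some $k>0$. We give $\overline M=M\cup\pinf M$ the cone topology \cite{EO}. For $E\subset M$, the points of $\pinf M$ in the closure of $E$ form the set $\pinf E$.

The operators under study are
\[
\mathcal Q[u]=\operatorname{div}A(\nabla u),\qquad A(X)=a(|X|)\frac{X}{|X|},\quad A(0)=0,
\]
where, for some constants $p\ge1$ and $C_0,q,\delta>0$,
\begin{align}
&a\text{ is continuous and strictly increasing on }[0,\infty),\quad a(0)=0;\label{a1}\\
&a(t)\le C_0(t^{p-1}+1)\quad\text{for }t\ge0;\label{a2}\\
&a(t)\ge t^q\quad\text{for }0\le t\le\delta.\label{a3}
\end{align}
The choices $a(t)=t/\sqrt{1+t^2}$ and $a(t)=t^{p-1}$, $p>1$, give the minimal hypersurface operator $\mathcal M$ and the $p$-Laplacian $\Delta_p$. For $\varphi\in C^0(\pinf M)$, the asymptotic Dirichlet problem asks for a weak solution $u\in W^{1,p}_{\rm loc}(M)\cap C^0(\overline M)$ of $\mathcal Q[u]=0$ equal to $\varphi$ on $\pinf M$. As in \cite{RT}, the theory on bounded domains enters through two hypotheses:

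\begin{enumerate}
\item[{\bf(a)}] $M$ is an increasing union of bounded smooth domains $U_j$, on each of which all smooth boundary values are attained by a solution in $C^0(\overline{U_j})$;
\item[{\bf(b)}] every uniformly bounded sequence of solutions $u_j$ on $U_j$ has a subsequence converging locally uniformly to a solution on $M$.
\end{enumerate}

Choi \cite{Choi} solved the problem for the Laplacian when points at infinity can be separated by convex neighborhoods. Some such assumption is needed, by the examples of Ancona \cite{Anc} and Borb\'ely \cite{B2}. For nonlinear operators, Ripoll and Telichevesky \cite{RT} used the following one. A similar condition had been used by Kasue for the Laplacian (see the introduction of \cite{CHR}).

\begin{definition}\label{sc}
$M$ satisfies the \emph{SC condition} if, whenever $W\subset\pinf M$ is open and $x\in W$, some neighborhood of $x$ in $\overline M$ meets $M$ in a $C^2$ open set $\Omega$ such that $\Int\pinf\Omega\subset W$ and $M\setminus\Omega$ is convex.
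\end{definition}

We have made explicit that $\Omega$ comes from a neighborhood of $x$, which is how the condition is described and used in \cite{RT}.

\bigskip
The main theorem of \cite{RT} says that the SC condition provides barriers at every point at infinity and hence, under {\bf(a)} and {\bf(b)}, a solution for every $\varphi$. In particular this holds for $\mathcal M$ and $\Delta_p$. We prove these statements as Theorems \ref{barriers}, \ref{scab} and \ref{main}.

We keep from \cite{Choi,RT,RTo} the use of the distance $s$ to a convex set, together with the usual comparison and exhaustion arguments. What changes is the barrier. We do not solve the equation in a model space, but prescribe the field $A(\nabla\Sigma)$ to be a multiple of $\nabla e^{-\lambda s}$. The only geometric input is then that $\Delta s$ has a positive lower bound on $\{s\ge1\}$. One integration by parts shows that $\Sigma$ is a supersolution on all of $M$. Its height is of order $1/\lambda$ by scaling, so no height estimate is needed. This also repairs a step of \cite{RT} (Remark \ref{height}).

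\bigskip
The larger saving is in verifying the SC condition, which takes up most of \cite{RT}. There, rotationally symmetric manifolds are treated by computing the second fundamental form of hypersurfaces defined by a system of ODEs. Manifolds satisfying
\begin{equation}\label{decay}
\inf_{B_{R+1}}K_M\ge-\frac{e^{2kR}}{R^{2+2\epsilon}}\quad\text{for all large }R,
\end{equation}
where $\epsilon>0$ and $B_R$ is the ball of radius $R$ about a fixed point $o$, are treated by the infinite iteration of Anderson \cite{A} and Borb\'ely \cite{B1}. The later paper \cite{CHR}, which also allows variable upper curvature bounds, uses either this iteration or Hessian estimates for smoothed angular functions.

We replace both constructions of \cite{RT} by Lemma \ref{sum}, which produces a $C^2$ convex set in one step from a sum of powers of truncated distance functions. Applied to half-spaces it gives the rotationally symmetric case (Theorem \ref{rotsim}). Applied to the points of a net it gives the case \eqref{decay}, and indeed a criterion in terms of volume growth alone, which appears to be new (Theorem \ref{volume}). The closest precedent we know for the lemma is in Borb\'ely's paper \cite{B3}, where a set of the form $\{e^{-\lambda s_1}+e^{-\lambda s_2}\ge1\}$ joins a ray to a convex set.

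\section{The asymptotic Dirichlet problem under the strict convexity condition}

Multiplying the metric by $k^2$ and replacing $a(t)$ by $k^{-q}a(kt)$ changes neither the solutions nor the form of \eqref{a1}--\eqref{a3}. We therefore take $k=1$ in all proofs.

A \emph{convex domain} will mean the closure in $M$ of a nonempty convex $C^2$ open set. If $D$ is a convex domain and $\Omega=M\setminus D$, then
\[
\pinf M\setminus\pinf D\ \subset\ \Int\pinf\Omega,\qquad
\pinf\Omega\ \subset\ \overline{\pinf M\setminus\pinf D}.
\]
The first inclusion is clear, and the second holds because $D$ contains every ray from a point of $D$ to $\pinf D$. Hence the SC condition is equivalent to:
\begin{equation}\label{sc2}
\begin{array}{l}
\text{for each }x\in\pinf M\text{ and each nonempty compact }S\subset\pinf M\setminus\{x\}\\
\text{there is a convex domain }D\text{ with }S\subset\pinf D\text{ and }x\notin\pinf D.
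\end{array}
\end{equation}
Taking for $S$ the complement of a small neighborhood of $x$, we may moreover require $\pinf\Omega\subset W$ and $\Omega\ne M$ in Definition \ref{sc}.

A function $v\in C^0(U)\cap W^{1,p}_{\rm loc}(U)$ is a \emph{supersolution} on the open set $U$ if $\int\langle A(\nabla v),\nabla\xi\rangle\ge0$ for all $0\le\xi\in C_0^\infty(U)$. It is a \emph{subsolution} if $-v$ is a supersolution, and a \emph{solution} if it is both.

\begin{definition}\label{reg}
$M$ is \emph{regular at infinity} for $\mathcal Q$ if, whenever $W\subset\pinf M$ is open, $x\in W$ and $C>0$, there are an open set $\Omega\subset M$ with $x\in\Int\pinf\Omega$ and $\pinf\Omega\subset W$, and a supersolution $\Sigma\ge0$ on $M$, such that $\Sigma\ge C$ on $M\setminus\Omega$ and $\Sigma(z)\to0$ as $z\to x$.
\end{definition}

By the following standard comparison principle, $\Sigma$ and $-\Sigma$ are then upper and lower barriers in the sense of \cite{RT}.

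\begin{lemma}\label{comparison}
Let $u$ be a subsolution and $v$ a supersolution on $U\subset M$, both continuous on the closure of $U$ in $\overline M$. If $u\le v$ on the boundary of $U$ in $\overline M$, then $u\le v$ in $U$.
\end{lemma}

\begin{proof}
For $\varepsilon>0$ the function $\xi=(u-v-\varepsilon)_+$ has compact support in $U$, and by \eqref{a2} it is an admissible test function. Thus
\[
\int_{\{\xi>0\}}\langle A(\nabla u)-A(\nabla v),\nabla u-\nabla v\rangle\le0.
\]
The integrand is positive wherever $\nabla u\ne\nabla v$, because $A$ is the gradient of the strictly convex function $X\mapsto\int_0^{|X|}a$. So $\nabla\xi=0$ almost everywhere, and $\xi=0$.
\end{proof}

\begin{theorem}\label{barriers}
The SC condition implies that $M$ is regular at infinity for $\mathcal Q$.
\end{theorem}

\begin{proof}
Given $x$, $W$ and $C$, take $D=M\setminus\Omega$ as above, with $\pinf\Omega\subset W$, and put $s=d(\cdot,D)$. Since $x\notin\pinf D$, we have $s(z)\to\infty$ as $z\to x$. By Hessian comparison (Lemma \ref{hessian}), $\Delta s\ge1/2$ where $s\ge1$. For $0<\lambda\le1/2$ set
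\[
G(t)=\int_t^\infty a^{-1}(\delta^qe^{-\tau})\,d\tau,\qquad
\Sigma=\frac1\lambda\,G\big(\lambda\max\{s,1\}\big).
\]
By \eqref{a3}, the integrand is defined for $\tau\ge0$ and is at most $\delta e^{-\tau/q}$. So $\Sigma$ is positive, Lipschitz, and tends to $0$ at $x$. On $D$ it equals $G(\lambda)/\lambda$, which exceeds $C$ for small $\lambda$. Finally, $A(\nabla\Sigma)$ equals $-\delta^qe^{-\lambda s}\nabla s$ on $\{s>1\}$ and vanishes on $\{s<1\}$. For $0\le\xi\in C_0^\infty(M)$ the divergence theorem gives
\[
\delta^{-q}\int_M\langle A(\nabla\Sigma),\nabla\xi\rangle
=\int_{\{s>1\}}\xi\,e^{-\lambda s}(\Delta s-\lambda)+e^{-\lambda}\int_{\{s=1\}}\xi\ \ge0,
\]
so $\Sigma$ is a supersolution.
\end{proof}

\begin{theorem}\label{scab}
Under the SC condition, {\bf(a)} and {\bf(b)}, the asymptotic Dirichlet problem for $\mathcal Q$ has exactly one solution for each $\varphi\in C^0(\pinf M)$.
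\end{theorem}

\begin{proof}
Extend $\varphi$ to $\phi\in C^\infty(M)\cap C^0(\overline M)$, and let $u_j$ be the solution on $U_j$ with boundary values $\phi$. By Lemma \ref{comparison}, $|u_j|\le\max|\phi|$, so a subsequence converges to a solution $u$ on $M$.

Fix $x\in\pinf M$ and $\varepsilon>0$. Apply Theorem \ref{barriers} with $W=\{|\varphi-\varphi(x)|<\varepsilon\}$ and $C>2\max|\phi|$. The inequality
\[
|\phi-\varphi(x)|\le\varepsilon+\Sigma
\]
holds on $M\setminus\Omega$ and, since $\pinf\Omega\subset W$, on $\Omega$ outside a bounded set. It therefore holds on $\partial U_j$ for large $j$. By Lemma \ref{comparison} it holds on $U_j$ with $u_j$ in place of $\phi$, hence on $M$ with $u$ in place of $\phi$. As $\varepsilon$ is arbitrary, $u(z)\to\varphi(x)$ when $z\to x$. Uniqueness is Lemma \ref{comparison} with $U=M$.
\end{proof}

\begin{remark}\label{height}
The barrier in the arXiv version of \cite{RT} has height at most $\int_0^\infty a^{-1}(c\cosh^{1-n}kt)\,dt$, and the parameter adjusted there is $c<\sup a$. For the admissible function $a(t)=1-e^{-t}$, this integral is less than $-\int_0^\infty\log(1-\cosh^{1-n}kt)\,dt<\infty$ for every $c$. So varying $c$ does not always reach every height, whereas dilation does.
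\end{remark}

\begin{theorem}\label{main}
Assume the SC condition, and let $\varphi\in C^0(\pinf M)$ and $p>1$. Each of the equations $\mathcal M[u]=0$ and $\Delta_pv=0$ has a unique solution in $C^0(\overline M)$ with boundary values $\varphi$. Moreover $u\in C^\infty(M)$ and $v\in C^{1,\alpha}_{\rm loc}(M)$.
\end{theorem}

\begin{proof}
We quote the same facts about bounded domains as \cite{RT}; see \cite{RTo} for both equations, \cite{S} for $\mathcal M$, and \cite{T} for the regularity of $p$-harmonic functions. On a bounded smooth domain whose boundary has positive mean curvature, both equations have solutions, continuous up to the boundary, with any given smooth boundary values. On each compact subset of the domain, a bound for the supremum of such a solution bounds all its $C^l$ norms in the case of $\mathcal M$, and a $C^{1,\alpha}$ norm in the case of $\Delta_p$. These bounds depend only on a neighborhood of the compact set.

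With $U_j=B_j$, the first fact is {\bf(a)}. The second, with the Arzel\`a--Ascoli theorem, gives {\bf(b)} and the regularity of the limit. Now apply Theorem \ref{scab}.
\end{proof}

\section{Applications}

\qquad We now verify \eqref{sc2} for the two classes of manifolds in \cite{RT}. In both cases we round off a union of convex sets whose boundaries meet at very small angles.

\begin{lemma}\label{sum}
Let $s_i$ be finitely or countably many distance functions, each to a point or to a convex domain. Let $\rho_i\ge2$ and $m_i\ge4$ be numbers with $\sum m_i2^{-m_i}<1$. Suppose that the functions $f_i=(\rho_i-s_i)_+$ have locally finite supports and that, at each point where all of them are at most $1$,
\begin{equation}\label{parallel}
m_i\,|\nabla s_i-\nabla s_j|^2\le\tfrac18\qquad\text{whenever }f_i>0\text{ and }f_j>0.
\end{equation}
Then for every nonempty connected set $E\subset\bigcup\{f_i>1\}$ there is a convex domain $D$ with $E\subset D\subset\bigcup\{f_i>0\}$.
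\end{lemma}

\begin{proof}
Put
\[
F=\sum_if_i^{\,m_i}
\]
and consider a point where $F=1$. There all $f_i\le1$, so all $s_i\ge1$, and $F$ is $C^2$ nearby. Only indices with $f_i>0$ contribute to its first two derivatives at this point, and we consider only these.

The vector $-\nabla F$ is a positive multiple of a convex combination $N$ of the $\nabla s_j$, and \eqref{parallel} gives $m_i|\nabla s_i-N|^2\le1/8$. Hence $\nabla F\ne0$, and every unit vector $X\perp\nabla F$ satisfies $m_i(Xs_i)^2\le1/8$. Dropping the index and using Lemma \ref{hessian}, we get
\begin{align*}
\nabla^2(f^m)(X,X)&=mf^{m-2}\big[(m-1)(Xs)^2-f\,\nabla^2s(X,X)\big]\\
&\le mf^{m-2}\big[m(Xs)^2-\tfrac12f\big]\\
&\le\tfrac12\,mf^{m-2}\big(\tfrac14-f\big)\ \le\ \tfrac12\big(m2^{-m}-f^m\big).
\end{align*}
For the last step, use $\frac14f^{m-2}\le2^{-m}$ if $f\le\frac12$, and $m(\frac14-f)\le-1$ if $f\ge\frac12$. Summing,
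\[
\nabla^2F(X,X)\le\tfrac12\Big(\sum m_i2^{-m_i}-1\Big)<0.
\]
Thus, along a geodesic, $F$ cannot have a local minimum with value $1$.

Let $V$ be the component of $\{F>1\}$ containing $E$, and let $y\in V$. The set of $z\in V$ such that the segment $[y,z]$ lies in $V$ is open and contains $y$. By what we just proved, it is also closed in $V$. So $V$ is convex. Its boundary is $C^2$ because $1$ is a regular value of $F$, and we take $D=\overline V$.
\end{proof}

Below, $r=d(\cdot,o)$, $d_y=d(\cdot,y)$, and
\[
(y|y')_z=\tfrac12\big(d(z,y)+d(z,y')-d(y,y')\big)
\]
is the Gromov product. We check \eqref{parallel} by means of the elementary triangle estimates in Lemma \ref{triangle}.

\begin{theorem}\label{rotsim}
Suppose that for all distinct $x,x'\in\pinf M$ there is a convex domain $H$ with $x'\in\Int\pinf H$ and $x\notin\pinf H$. Then the SC condition holds. In particular, it holds when $M$ is rotationally symmetric.
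\end{theorem}

\begin{proof}
Given $x$ and $S$ as in \eqref{sc2}, cover $S$ by $\pinf H_1,\dots,\pinf H_l$, none containing $x$. Replacing each $H_i$ by a closed tubular neighborhood, we may assume $o\in H_i$. Then $E=\bigcup H_i$ is connected. Take $s_i=d(\cdot,H_i)$, $\rho_i=T\ge2$ and $m_i=m$, where $m\ge4$ is fixed so that $lm2^{-m}<1$.

Suppose $f_i(z)\le1$, and let $y$ be the point of $H_i$ nearest to $z$, so that $\nabla s_i=\nabla d_y$ at $z$. Since $[y,o]\subset H_i$, Lemma \ref{triangle}(ii) gives $(y|o)_z\ge s_i(z)-2\ge T-3$. By Lemma \ref{triangle}(i), $|\nabla s_i-\nabla r|\le2e^{3-T}$ at $z$. So \eqref{parallel} holds for large $T$. Lemma \ref{sum} yields a convex domain $D$ between $E$ and its $T$-neighborhood. Then $\pinf D=\pinf E$ contains $S$ and not $x$.

Now let $M$ be rotationally symmetric about $o$, and let $v,v'\in T_oM$ be the unit vectors pointing to $x,x'$. The half-space $H=\exp_o\{X:\langle X,v'-v\rangle\ge0\}$ is bounded by the fixed set of an isometric reflection. It is therefore a convex domain, and it separates $x'$ from $x$ as required.
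\end{proof}

Choi's convex conic neighborhood condition implies the hypothesis of Theorem \ref{rotsim}, and hence the SC condition. The relation between the two conditions was left open in \cite{RT}. Their equivalence is announced, with the proof deferred, in the arXiv version of \cite{CHR}.

\begin{theorem}\label{volume}
Suppose that $\log\Vol B_R=O(e^{\mu kR})$ as $R\to\infty$, for some $0<\mu<2$. Then every nonempty compact $S\subset\pinf M$ is the asymptotic boundary of a convex domain, and so the SC condition holds. In particular, it holds under \eqref{decay}.
\end{theorem}

\begin{proof}
Put $c=\mu/2<1$. Let $E$ be the union of the rays from $o$ to $S$, and let $P$ be a maximal subset of $E$ whose points are at mutual distance at least $1$. We apply Lemma \ref{sum} with
\[
s_y=d_y,\qquad\rho_y=T+c\,r(y),\qquad m_y=Le^{2c\,r(y)}\qquad(y\in P),
\]
choosing first $L\ge4$ and then $T\ge4$. Each point of $E$ is within distance $1$ of $P$, so $E\subset\bigcup\{f_y>1\}$. The supports are locally finite because $f_y(z)>0$ implies $(1-c)r(y)<T+r(z)$.

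The balls of radius $1/2$ about the points of $P$ are disjoint, and each has at least the Euclidean volume. So there is a constant $L_0$ such that, for each integer $j\ge0$, at most $2^{L_0e^{2cj}}$ points of $P$ satisfy $j\le r<j+1$. Since $m2^{-m}\le2^{-m/2}$ for $m\ge4$, we can fix $L$ so that
\[
\sum_{y\in P}m_y2^{-m_y}\le\sum_{j\ge0}2^{(L_0-L/2)e^{2cj}}<1.
\]

To check \eqref{parallel}, let $z$ be a point where all $f_y\le1$. Comparing any $w\in E$ with a point of $P$ within distance $1$, we find
\[
d(z,w)\ge T+c\,r(w)-3\qquad(w\in E).
\]
Suppose $f_y(z)>0$, so that $\rho_y-1\le d(z,y)<\rho_y$. Put $g=(y|o)_z$ and $h=d(z,y)-g$. Let $w\in[y,o]\subset E$ be the point at distance $h$ from $y$. The last display and Lemma \ref{triangle}(ii) give
\[
\rho_y-ch-3\le d(z,w)\le g+2\le\rho_y-h+2,
\]
so $0\le h\le5/(1-c)$. With errors bounded in terms of $c$ alone, it follows that
\[
g=T+c\,r(y)+O(1),\qquad r(z)=g+r(y)-h=T+(1+c)\,r(y)+O(1).
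\]
If also $f_{y'}(z)>0$, the second formula shows that $r(y')=r(y)+O(1)$. The first formula and Lemma \ref{triangle}(i) then show that, at $z$, both $\nabla d_y$ and $\nabla d_{y'}$ differ from $\nabla r$ by $O(e^{-T-c\,r(y)})$. Therefore
\[
m_y|\nabla d_y-\nabla d_{y'}|^2=O(Le^{-2T}),
\]
and \eqref{parallel} holds for large $T$.

Let $D\supset E$ be the convex domain given by Lemma \ref{sum}. If $z\in D$ and $r(z)>T$, then $d(z,y)<T+r(y)$ for some $y\in P\setminus\{o\}$, so $(z|y)_o\ge(r(z)-T)/2$. By Lemma \ref{triangle}(i), the angle at $o$ between $z$ and $y$ tends to $0$ as $r(z)\to\infty$. Since $S$ is closed, $\pinf D=S$.

Finally, assume \eqref{decay} and put $b=e^R/R^{1+\epsilon}$. Bishop's volume comparison gives, for large $R$,
\[
\Vol B_R\le|\mathbb S^{n-1}|\int_0^R\Big(\frac{\sinh bt}{b}\Big)^{n-1}dt\le|\mathbb S^{n-1}|\,R^ne^{(n-1)bR}.
\]
So the volume hypothesis holds with $\mu=1$.
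\end{proof}

\begin{remark}
By the same volume comparison, Theorem \ref{volume} applies whenever $\operatorname{Ric}\ge-Ce^{(4-\epsilon)kr}$ for some $C,\epsilon>0$. The conclusions of Theorems \ref{barriers}, \ref{scab} and \ref{main} thus hold with this bound in place of the SC condition.
\end{remark}

\subsection{Appendix}

We include proofs of the two classical comparison facts used above, still with $K_M\le-1$. For the first, compare \cite[Section 4]{Choi}. The second belongs to the basic geometry of CAT$(-1)$ spaces \cite{Bou,BH}.

\begin{lemma}\label{hessian}
The distance $s$ to a point or to a convex domain is $C^2$ where it is positive. Where $s\ge1$, every unit vector $X$ satisfies
\[
\nabla^2s(X,X)\ge\tfrac12\big(1-(Xs)^2\big).
\]
\end{lemma}

\begin{proof}
Each point outside the set lies on exactly one geodesic ray leaving the set normally. Let $J\not\equiv0$ be the Jacobi field of a variation through such unit speed rays. It is perpendicular to the ray. Convexity gives $|J|'(0^+)\ge0$, and the curvature bound gives $|J|''\ge|J|$ as long as $J\ne0$. So $|J|'\cosh t-|J|\sinh t$ is nondecreasing, whence $|J|'\ge|J|\tanh t$ and $J$ has no zero for $t>0$.

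The normal exponential map is therefore a $C^1$ diffeomorphism onto $\{s>0\}$, and the velocity field $\nabla s$ of the rays is $C^1$. Moreover $\nabla^2s(J,J)=|J|\,|J|'\ge|J|^2\tanh s$ and $\nabla^2s(\nabla s,\cdot)=0$. It remains to note that $\tanh1>1/2$.
\end{proof}

\begin{lemma}\label{triangle}
Let $y,y'\in M\setminus\{z\}$ and $g=(y|y')_z$. Then:
\begin{enumerate}
\item[(i)] the angle $\theta$ at $z$ between $y$ and $y'$ satisfies
\[
|\nabla d_y-\nabla d_{y'}|(z)=2\sin(\theta/2)\le2e^{-g};
\]
\item[(ii)] the point $w\in[y,y']$ at distance $d(z,y)-g$ from $y$ satisfies $d(z,w)\le g+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $y\ne y'$. Write $d(z,y)=g+h$ and $d(z,y')=g+h'$, so that $h,h'\ge0$ and $d(y,y')=h+h'$. By triangle comparison, neither $\theta$ nor $d(z,w)$ decreases when we pass to the triangle with the same sides in the hyperbolic plane. There, hyperbolic trigonometry and the inequality $\sinh t\le e^{-\tau}\sinh(t+\tau)$ for $t,\tau\ge0$ give
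\begin{align*}
\sin^2\frac\theta2&=\frac{\sinh h\,\sinh h'}{\sinh(g+h)\sinh(g+h')}\le e^{-2g},\\
\cosh d(z,w)&=\frac{\sinh h'\cosh(g+h)+\sinh h\cosh(g+h')}{\sinh(h+h')}\le2e^g.
\end{align*}
The first line is (i). The second gives $d(z,w)\le g+\log4$, which implies (ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Anc} A. Ancona, \emph{Convexity at infinity and Brownian motion on manifolds with unbounded negative curvature}, Rev. Mat. Iberoamericana 10 (1994), 189--220.

\bibitem{A} M. T. Anderson, \emph{The Dirichlet problem at infinity for manifolds of negative curvature}, J. Differential Geom. 18 (1983), 701--721.

\bibitem{B1} A. Borb\'ely, \emph{A note on the Dirichlet problem at infinity for manifolds of negative curvature}, Proc. Amer. Math. Soc. 114 (1992), 865--872.

\bibitem{B2} A. Borb\'ely, \emph{The nonsolvability of the Dirichlet problem on negatively curved manifolds}, Differential Geom. Appl. 8 (1998), 217--237.

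\bibitem{B3} A. Borb\'ely, \emph{Some results on the convex hull of finitely many convex sets}, Proc. Amer. Math. Soc. 126 (1998), 1515--1525.

\bibitem{Bou} M. Bourdon, \emph{Structure conforme au bord et flot g\'eod\'esique d'un CAT$(-1)$-espace}, Enseign. Math. 41 (1995), 63--102.

\bibitem{BH} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{CHR} J.-B. Casteras, I. Holopainen and J. Ripoll, \emph{Convexity at infinity in Cartan-Hadamard manifolds and applications to the asymptotic Dirichlet and Plateau problems}, Math. Z. 290 (2018), 221--250; arXiv:1507.07311.

\bibitem{Choi} H. I. Choi, \emph{Asymptotic Dirichlet problems for harmonic functions on Riemannian manifolds}, Trans. Amer. Math. Soc. 281 (1984), 691--716.

\bibitem{EO} P. Eberlein and B. O'Neill, \emph{Visibility manifolds}, Pacific J. Math. 46 (1973), 45--109.

\bibitem{RT} J. Ripoll and M. Telichevesky, \emph{Regularity at infinity of Hadamard manifolds with respect to some elliptic operators and applications to asymptotic Dirichlet problems}, Trans. Amer. Math. Soc. 367 (2015), 1523--1541; arXiv:1301.0444.

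\bibitem{RTo} J. Ripoll and F. Tomi, \emph{Notes on the Dirichlet problem of a class of second order elliptic partial differential equations on a Riemannian manifold}, arXiv:1802.05655.

\bibitem{S} J. Spruck, \emph{Interior gradient estimates and existence theorems for constant mean curvature graphs in $M^n\times\mathbb R$}, Pure Appl. Math. Q. 3 (2007), 785--800.

\bibitem{T} P. Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations 51 (1984), 126--150.

\end{thebibliography}

\end{document}
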